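# The Price of Envy-Freeness in Makespan Scheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study scheduling indivisible jobs on $m$ unrelated machines, with payments chosen so that no machine envies another. Cohen, Feldman, Fiat, Kaplan and Olonetsky (2010) showed that this requirement increases the optimal makespan by a worst-case factor between $\Omega(\log m/\log\log m)$ and $O(\log m)$. We prove that the factor is $\Theta(\log m/\log\log m)$, and we attain it in polynomial time. We also prove that the best envy-free makespan is NP-hard to approximate within a factor of the same order. For $(1-\varepsilon)$-envy-freeness we obtain the factor $3+1/\varepsilon$, whose dependence on $\varepsilon$ is optimal up to a constant. This answers a question of Feldman, Garg, Narayan and Ponitka. Finally, we determine the price of envy-freeness for every $\ell_p$ norm of the loads.

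## 1. Introduction

There are $m\ge3$ machines and a finite set of jobs. Machine $i$ has a nonnegative additive cost function $c_i$. A *schedule* $A=(A_1,\dots,A_m)$ is a partition of the jobs. The *load* of machine $i$ is $c_i(A_i)$, and the *makespan* is the largest load.

An *outcome* $(A,P)$ also specifies a payment $P_i$ to each machine. For $0\le\varepsilon<1$, the outcome is *$(1-\varepsilon)$-envy-free* if

$$(1-\varepsilon)\,c_i(A_i)-P_i\;\le\;c_i(A_k)-P_k\qquad\text{for all } i,k. \tag{1}$$

It is *envy-free* if (1) holds with $\varepsilon=0$. It is *individually rational* if $P_i\ge c_i(A_i)$ for all $i$.

Let $\mathrm{OPT}$ be the minimum makespan, and let $\mathrm{OPT}_\varepsilon$ be the minimum makespan of a $(1-\varepsilon)$-envy-free outcome. Let $\mathrm{PoF}_\varepsilon(m)$ be the supremum of $\mathrm{OPT}_\varepsilon/\mathrm{OPT}$ over instances with $m$ machines and $\mathrm{OPT}>0$. Write

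$$\Lambda(m)=\frac{\ln m}{\ln\ln m},\qquad H_T=1+\frac12+\dots+\frac1T.$$

### 1.1 Previous results

Hartline et al. [8] and Mu'alem [10] introduced the problem and proved $2-1/m\le \mathrm{PoF}_0(m)\le (m+1)/2$. Cohen et al. [4] improved these bounds to $\Omega(\log m/\log\log m)$ and $O(\log m)$. Three questions remained.

1. **What is the order of $\mathrm{PoF}_0(m)$?** This is posed in [4, §6]. Fiat and Levavi [7] claimed a lower bound of $\Omega(\log m)$. Feldman, Garg, Narayan and Ponitka [6] report an unresolved bug in that proof, and their June 2026 version lists the bounds of [4] as the best known.

2. **Is $\mathrm{PoF}_\varepsilon(m)$ bounded in $m$ for some constant $\varepsilon\in(0,1)$?** This is called a key open problem in [6, §6]. To our knowledge the best upper bound was the $O(\log m)$ bound for exact envy-freeness.

3. **How well can $\mathrm{OPT}_0$ be approximated in polynomial time?** This is also posed in [4, §6]. The known bounds were an $O(\log m)$-approximation and NP-hardness below $3/2$, inherited from Lenstra, Shmoys and Tardos [9].

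### 1.2 New results

We answer all three questions.

**Theorem 1 (exact envy-freeness).**
$$(1-o(1))\,\Lambda(m)\;\le\;\mathrm{PoF}_0(m)\;\le\;\Big(\frac{3}{\ln 3}+o(1)\Big)\Lambda(m).$$
Moreover, any schedule $B$ can be converted in polynomial time into an envy-free, individually rational outcome such that:

- its makespan is at most $(3/\ln3+o(1))\Lambda(m)$ times that of $B$;
- its total load is at most that of $B$;
- its total payment is at most $3/2$ times the total load of $B$.

In particular, the lower bound claimed in [7] is false.

**Theorem 2 (approximate envy-freeness).** For $0<\varepsilon<1$, any schedule can be converted in polynomial time into a $(1-\varepsilon)$-envy-free outcome whose makespan is larger by a factor of at most $3+1/\varepsilon$. Uniformly in $m$ and $\varepsilon$,
$$\mathrm{PoF}_\varepsilon(m)=\Theta\big(\min\{1/\varepsilon,\ \Lambda(m)\}\big).$$

**Theorem 3 (hardness).** Fix $\gamma\in(0,1)$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm always returns an envy-free outcome of makespan at most $(1-\gamma)\Lambda(m)\cdot\mathrm{OPT}_0$.

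A schedule of makespan at most $2\,\mathrm{OPT}$ can be found in polynomial time [9]. Hence Theorems 1 and 3 show that the best polynomial-time approximation ratio for $\mathrm{OPT}_0$ is $\Theta(\Lambda(m))$, unless $\mathrm P=\mathrm{NP}$.

For the last result, let $\|A\|_p$ denote the $\ell_p$ norm of the load vector of $A$.

**Theorem 4 (all $\ell_p$ norms).** Any schedule $B$ can be converted in polynomial time into one envy-free outcome $(A,P)$ such that, simultaneously for all $1\le p\le\infty$,
$$\|A\|_p\le O\Big(\frac{q}{\ln(1+q)}\Big)\|B\|_p,\qquad\text{where } q=\min\{p,\log_2m\}.$$
For every $p$ and $m$, this factor is optimal up to an absolute constant.

### 1.3 Approach and credit

Our approach shares its additive step with the method of Castiglioni, Chen and Li [3] for envy-free contracts with subsidies. They split the tasks into pieces, make each piece exactly envy-free using task-level terms and agent-level transfers, and add the pieces together. They find the terms for a piece by lowering an offer step by step. We likewise add envy-free pieces in scheduling, which [3] does not consider. Here a piece is a small market for jobs, and the offer is a reserve price that falls from one market to the next.

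Related ideas occur elsewhere. Cohen et al. [4, Lemma 3.4] also add envy-free pieces. Brustle et al. [1] exploit the fact that, under iterated matching, an agent prefers its earlier items to its later ones.

Two new ingredients give the improvement in Theorem 1.

- **Capacity three.** Each machine may take three items per market. A market with reserve price $t$ then clears all but a $3^{-(t-1)}$ fraction of the items.
- **Harmonic reserve prices.** We use the reserves $T,T/2,T/3,\dots,1$. They sum to about $T\ln T$, yet no machine accumulates load above $3T$.

Theorem 2 also separates job-level prices from machine-level subsidies. It uses a rounding argument in the style of [2, 11]. Our lower bounds modify the instance of [4, §4] and add a set cover gadget.

## 2. The upper bound for exact envy-freeness

Fix a reference schedule $B$. Treat each nonempty bundle $B_j$ as one indivisible *block* $j$, and call machine $j$ its *home*. Distinct blocks have distinct homes. Write $c_{ij}=c_i(B_j)$.

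If $B$ has makespan zero, it is envy-free with zero payments. Otherwise, scale the costs so that its makespan is 1. Then $c_{jj}\le1$ for every block $j$.

Envy-freeness and individual rationality also make sense for outcomes that assign only some of the jobs.

**Lemma 5 (composition).** Take envy-free, individually rational outcomes on disjoint sets of jobs. Give each machine the union of its bundles and the sum of its payments. The resulting outcome is envy-free and individually rational.

*Proof.* Costs are additive, so the defining inequalities can be summed. ∎

### 2.1 One round

Let $J$ be a set of blocks and let $t\ge1$. A *round with reserve $t$* solves

$$\max\sum_{i}\sum_{j\in J}(t-c_{ij})x_{ij}\quad\text{subject to}\quad \sum_i x_{ij}\le1\ \ \forall j,\qquad \sum_{j}x_{ij}\le3\ \ \forall i,\qquad x\ge0.$$

This is a bipartite matching program with integer capacities, so an integral optimum can be found in polynomial time. Let $X_i$ be the set of blocks it assigns to machine $i$, and let $R$ be the set of unassigned blocks.

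The dual minimizes $3\sum_i u_i+\sum_jv_j$ subject to $u_i+v_j\ge t-c_{ij}$ and $u,v\ge0$. Take a dual optimum and define the *price* $y_j=t-v_j$. Dual feasibility and complementary slackness give:

- **(D1)** $y_j\le t$ and $u_i\ge\max\{0,\,y_j-c_{ij}\}$ for all $i$ and all $j\in J$.
- **(D2)** If $j\in X_i$, then $y_j=u_i+c_{ij}$.
- **(D3)** If $u_i>0$, then $|X_i|=3$.
- **(D4)** If $j\in R$, then $y_j=t$.

In this round, machine $i$ is paid $\sum_{j\in X_i}y_j$.

**Lemma 6.** A round has the following properties.

(a) Its outcome is envy-free and individually rational.

(b) If $j\in X_i$, then $c_{ij}\le t$, and $c_{ij}\le c_{ij'}$ for every $j'\in R$.

(c) $|R|\le 3^{-(t-1)}|J|$.

(d) Let $D$ be the sum of $c_{jj}$ over the assigned blocks. The total load of the round is at most $D$, and its total payment is at most $3D/2$.

*Proof.* (a) By (D2) and (D3), the payment of machine $i$ minus its load equals $|X_i|u_i=3u_i\ge0$. By (D1), the bundle and payment of machine $k$ would give it
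$$\sum_{j\in X_k}(y_j-c_{ij})\le|X_k|\,u_i\le 3u_i.$$

(b) By (D1) and (D2), $c_{ij}=y_j-u_i\le t-u_i\le t$. By (D1) and (D4), $t-u_i\le c_{ij'}$.

(c) For an integer $s\ge0$, let $J_s=\{j\in J:y_j\ge t-s\}$. By (D4), $R\subseteq J_0$.

Suppose $s+1<t$ and $j\in J_s$. By (D1), the home machine of $j$ satisfies
$$u_j\ge y_j-c_{jj}\ge t-s-1>0.$$
By (D3), this machine receives three blocks. By (D2), each has price at least $u_j$ and therefore lies in $J_{s+1}$. Homes are distinct, so $|J_{s+1}|\ge3|J_s|$.

Applying this for $s=0,\dots,\lceil t\rceil-2$ gives $|J|\ge3^{\lceil t\rceil-1}|R|$.

(d) Let $X$ be the set of assigned blocks, $Y$ the total payment and $C$ the total load. Since homes are distinct and $u\ge0$,
$$Y-C=3\sum_iu_i\ge3\sum_{j\in X}u_j\ge3\sum_{j\in X}(y_j-c_{jj})=3(Y-D).$$
Thus $2Y+C\le3D$. Both claims follow because $0\le C\le Y$. ∎

### 2.2 Harmonic reserve prices

For an integer $T\ge1$, a *$T$-pass* consists of rounds $r=1,\dots,T$. Round $r$ has reserve $T/r$ and is run on the blocks that are still unassigned. Put
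$$\varphi(T)=T(H_T-1).$$
This function is increasing, and $\varphi(T)=(1+o(1))\,T\ln T$.

**Lemma 7.** A $T$-pass on a set $J$ gives every machine load at most $3T$. It leaves at most $3^{-\varphi(T)}|J|$ blocks unassigned.

*Proof.* The second claim follows from Lemma 6(c), since $\sum_{r=1}^T(T/r-1)=\varphi(T)$.

For the first claim, let $r$ be the last round in which machine $i$ receives a block, and let $j'$ be such a block. By Lemma 6(b), every block that $i$ receives in round $r$ costs it at most $T/r$.

Block $j'$ was left unassigned by every earlier round. So, again by Lemma 6(b), every block that $i$ received earlier costs it at most $c_{ij'}\le T/r$. Machine $i$ holds at most $3r$ blocks, so its load is at most $3r\cdot T/r=3T$. ∎

**Proof of the upper bound in Theorem 1.** Let $T$ be the least integer with $\varphi(T)>\log_3m$. Then $T=(1+o(1))\Lambda(m)/\ln3$. Run one $T$-pass on all the blocks.

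There are at most $m$ blocks, so Lemma 7 shows that all are assigned and that the makespan is at most $3T$. Lemmas 5 and 6(a) give envy-freeness and individual rationality. Summing Lemma 6(d) over the rounds gives the bounds on total load and total payment. The algorithm solves $T$ matching problems and their duals. Taking $B$ to be optimal bounds $\mathrm{PoF}_0(m)$. ∎

## 3. The upper bound for approximate envy-freeness

We keep the blocks and the normalization $c_{jj}\le1$. Fix $0<\varepsilon<1$ and put $K=1+1/\varepsilon$. We construct a $(1-\varepsilon)$-envy-free outcome of makespan at most $K+2=3+1/\varepsilon$.

**Step 1: a market with reserve 1.** Let $(x,z)$ be an optimum of

$$\min\ \sum_{i,j}c_{ij}x_{ij}+\sum_jz_j\quad\text{subject to}\quad \sum_ix_{ij}+z_j=1\ \ \forall j,\qquad \sum_jc_{ij}x_{ij}\le K\ \ \forall i,\qquad x,z\ge0.$$

The program is feasible, since we may take $x=0$ and $z=1$. Let $\pi_j$ and $w_i-1\ge0$ be optimal dual multipliers for the two families of constraints. Dual feasibility says
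$$\pi_j\le1\quad\text{and}\quad\pi_j\le w_ic_{ij}\qquad\text{for all }i,j.$$

Call block $j$ *tight* for machine $i$ if $\pi_j=w_ic_{ij}$. Complementary slackness gives three facts.

- If $x_{ij}>0$, then $j$ is tight for $i$. In particular, $c_{ij}\le1$.
- If $z_j>0$, then $\pi_j=1$.
- If $w_i>1$, then $\sum_jc_{ij}x_{ij}=K$.

If $j$ is tight for $k$, then $w_ic_{ij}\ge\pi_j=w_kc_{kj}$, so

$$c_{ij}\ge\frac{w_k}{w_i}\,c_{kj}\qquad\text{for every } i. \tag{2}$$

**Step 2: rounding.** For each machine $i$, list the blocks with $x_{ij}>0$ as $j_1,\dots,j_d$, in nonincreasing order of $c_{ij}$. Create a directed path
$$(i,1)\to(i,2)\to\dots\to(i,d)\to\text{sink},$$
and an arc from block $j_r$ to node $(i,r)$ for each $r$. Also create an arc from block $j$ to the sink whenever $z_j>0$.

Give every block a supply of one unit. Then $(x,z)$ defines a flow in which the arc leaving $(i,r)$ carries $x_{ij_1}+\dots+x_{ij_r}$. By flow integrality, we can find an integral flow with the same supplies that rounds the value on every arc up or down.

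Assign to machine $i$ the blocks whose flow enters its path. Call their total cost $s_i$ the *rounded load* of $i$. Let $\Delta_r\in[-1,1]$ be the rounding error on the arc leaving $(i,r)$, and set $c_{ij_{d+1}}=0$. Summation by parts gives
$$\Big|s_i-\sum_jc_{ij}x_{ij}\Big|=\Big|\sum_{r=1}^d\Delta_r\,(c_{ij_r}-c_{ij_{r+1}})\Big|\le c_{ij_1}\le1.$$
Thus $s_i\le K+1$ for every $i$, and $s_i\ge K-1$ whenever $w_i>1$.

Every remaining block has $z_j>0$. Send it to its home. Each machine receives at most one such block, so the resulting schedule $A$ has makespan at most $K+2$.

**Step 3: subsidies.** Set
$$P_i=(1-\varepsilon)\,c_i(A_i)+K\ln w_i.$$
Fix machines $i$ and $k$, and let $\rho=w_k/w_i$. Condition (1) is equivalent to
$$E:=(1-\varepsilon)\,c_k(A_k)-c_i(A_k)+K\ln\rho\;\le\;0.$$

For every $s>0$ we have

$$K\ln\rho-\rho s\;\le\;K\ln\frac Ks-K\;\le\;\frac{K^2}{s}-2K\;=\;\frac{(K-s)^2}{s}-s. \tag{3}$$

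The first inequality maximizes over $\rho$, and the second uses $\ln a\le a-1$.

*Case 1: $w_k>1$.* Let $s=s_k$. Then $|K-s|\le1$, $s\ge1/\varepsilon$ and $c_k(A_k)\le s+1$. The blocks counted in $s_k$ are tight for $k$, so (2) gives $c_i(A_k)\ge\rho s$. By (3),
$$E\le(1-\varepsilon)(s+1)+\frac1s-s=(1-\varepsilon s)+\Big(\frac1s-\varepsilon\Big)\le0.$$

*Case 2: $w_k=1$.* Here $\rho\le1$. If block $k$ was sent home at the end of Step 2, then $1=\pi_k\le c_{kk}\le1$, so it is tight for $k$. Hence every block of $A_k$ is tight for $k$, and (2) gives
$$E\le(1-\varepsilon-\rho)\,c_k(A_k)+K\ln\rho.$$
If $\rho\ge1-\varepsilon$, both terms are nonpositive. Otherwise, replace $c_k(A_k)$ by its upper bound $s=K+2$ and apply (3). Since $\varepsilon s\ge1$ and $s\ge4$, we get
$$E\le-\varepsilon s+\frac4s\le0.$$

So the outcome is $(1-\varepsilon)$-envy-free. For the fixed schedule $A$, the inequalities (1) form a linear system in $P$, which we have just shown to be feasible. For rational input, rational payments can therefore be computed in polynomial time. Adding a common constant to all payments makes the outcome individually rational.

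This proves the first claim of Theorem 2. Every envy-free outcome is also $(1-\varepsilon)$-envy-free, so together with Section 2 we obtain $\mathrm{PoF}_\varepsilon(m)=O(\min\{1/\varepsilon,\Lambda(m)\})$.

## 4. Lower bounds and hardness

All our lower bounds come from one construction.

### 4.1 The instance

Fix $\delta\in(0,1/10]$. The other parameters are integers $n,\kappa\ge1$, a threshold $T$ with $1\le T\le n$, a nonempty finite set $U$, and a family $\mathcal S$ of subsets of $U$. The family may be empty.

Let $M=2n$, so that $M>T$. Let $h\ge1$ be the least integer with $\delta(1+\delta)^h>T$.

There are three kinds of machines:

- *chain machines* $b=1,\dots,n$;
- *ladder machines* $(e,r)$, for $e\in U$ and $r=1,\dots,h$;
- one or more *dump machines*.

There are $n$ *main jobs* $a=1,\dots,n$. For each $S\in\mathcal S$ there are also $n$ identical *set jobs*. The costs are as follows.

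| Machine | Main job $a$ | Set job for $S$ |
|---|---|---|
| chain $b$ | $\delta+(b-1)/a$ if $b\le a$; otherwise $M$ | $\delta/\kappa$ |
| ladder $(e,r)$ | $\delta(1+\delta)^r$ | $M$ if $e\in S$; otherwise $\delta/\kappa$ |
| dump | $M$ | $0$ |

**Lemma 8.** Let $n$ be sufficiently large in terms of $\delta$, and let $|U|\le n^\delta$. Suppose that either

(a) $\varepsilon=0$ and $T\le(1-3\delta)\Lambda(n)$, or

(b) $\varepsilon T\le1/10$ and $T\le\Lambda(n)/20$.

Then, in every $(1-\varepsilon)$-envy-free outcome of makespan at most $T$, the sets that have a job on chain machine 1 cover $U$.

*Proof.* Let $(A,P)$ be such an outcome, and suppose that $e\in U$ is not covered. Since $M>T$, no job is assigned at cost $M$.

Define the *saving* of an arc $k\to i$ between machines as $c_k(A_k)-c_i(A_k)$. Sum (1) around a directed cycle with $N$ arcs. The payments cancel, and we obtain

$$\text{total saving of the cycle}\;\le\;\varepsilon TN. \tag{4}$$

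We construct a cycle that violates (4). It descends through chain machines to machine 1, continues through $(e,1),\dots,(e,h)$, and returns to its start. Below, $o(1)$ refers to $n\to\infty$ with $\delta$ fixed, uniformly in the other parameters.

*Set jobs.* These contribute zero to every arc of the cycle. They cost $\delta/\kappa$ on all chain machines. A set job held by chain machine 1 or by some $(e,r)$ belongs to a set that omits $e$, so it also costs $\delta/\kappa$ on the whole ladder of $e$.

*The ladder.* Each of the $h$ arcs from chain machine 1 to $(e,h)$ multiplies the cost of every main job by $1+\delta$. Each therefore has saving at least $-\delta T$. Machine $(e,h)$ holds no main job, so the arc leaving it has saving zero.

By the minimality of $h$, the inequality $\ln(1+\delta)\ge\delta/(1+\delta)$, and $T\le\ln n$,
$$\delta h\le\delta+(1+\delta)\ln(T/\delta)\le(1+\delta+o(1))\ln\ln n.$$
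Hence these $h+1$ arcs have total saving at least

$$-(1+\delta+o(1))\,T\ln\ln n. \tag{5}$$

*The chain.* Let $\sigma_b$ be the sum of $1/a$ over the main jobs $a$ on chain machine $b$. For $b'<b$, the arc $b\to b'$ has saving exactly $(b-b')\sigma_b$.

A main job costs at least $\delta$ on every machine. So chain machine 1 and the ladder machines together hold at most
$$Q=(1+|U|h)\,T/\delta\le n^{\delta+o(1)}$$
main jobs. Dump machines hold none. Therefore

$$\sum_{b=2}^n\sigma_b\;\ge\;H_n-H_{\lfloor Q\rfloor}\;\ge\;(1-\delta-o(1))\ln n. \tag{6}$$

*Case (a).* Descend through $n,n-1,\dots,1$. By (5) and (6), the total saving is at least
$$\big(1-\delta-(1+\delta)(1-3\delta)-o(1)\big)\ln n=(\delta+3\delta^2-o(1))\ln n>0.$$
This contradicts (4).

*Case (b).* For $s=1,\dots,\lfloor\log_2n\rfloor$, let $b_s$ maximize $\sigma_b$ over the chain machines with $2^s\le b<2^{s+1}$. Then $\sum_s2^s\sigma_{b_s}\ge\sum_{b\ge2}\sigma_b$. Either the odd or the even values of $s$ contribute at least half of the left side.

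Descend through the machines $b_s$ with $s$ of that parity, and then go to machine 1. The machine that follows $b_s$ has index at most $2^{s-1}$. So the arc leaving $b_s$ saves at least $2^{s-1}\sigma_{b_s}$, and the descent saves at least $\frac14\sum_{b\ge2}\sigma_b$.

By (5), (6) and $\delta\le1/10$, the cycle saves at least
$$\Big(\frac{0.9}{4}-\frac{1.1}{20}-o(1)\Big)\ln n=(0.17-o(1))\ln n.$$
It has $N\le\log_2n+h+1$ arcs, so $\varepsilon TN\le N/10\le(0.145+o(1))\ln n$. This again contradicts (4). ∎

### 4.2 The lower bounds in Theorems 1 and 2

Let $m$ be large. Take $n=\lfloor m/2\rfloor$, $|U|=1$ and $\mathcal S=\emptyset$. For $T\le\ln n$ we have $h=O(\log\log n)$, so we can choose the number of dump machines to make the total exactly $m$.

Putting main job $a$ on chain machine $a$ shows that $\mathrm{OPT}\le1+\delta$. The empty family cannot cover $U$. So whenever Lemma 8 applies, it gives $\mathrm{OPT}_\varepsilon>T$.

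For Theorem 1, take $T=(1-3\delta)\Lambda(n)$. Then
$$\mathrm{PoF}_0(m)\ge\frac{1-3\delta}{1+\delta}\,\Lambda(n).$$
Since $\Lambda(n)=(1-o(1))\Lambda(m)$ and $\delta$ can be arbitrarily small, the lower bound follows.

For Theorem 2, take $\delta=1/10$ and $T=\min\{1/(10\varepsilon),\Lambda(n)/20\}$. If $T\ge1$, then $\mathrm{PoF}_\varepsilon(m)\ge T/1.1$. If $T<1$, or if $m$ is bounded, the trivial bound $\mathrm{PoF}_\varepsilon(m)\ge1$ suffices.

This completes the proofs of Theorems 1 and 2. ∎

### 4.3 Proof of Theorem 3

**Lemma 9.** If $U$ can be covered by at most $\kappa$ sets of $\mathcal S$, then $\mathrm{OPT}_0\le1+2\delta$.

*Proof.* Give chain machine $a$ the main job $a$ and one job for each set in the cover. Its load is at most $1+2\delta\le2$. Give all other set jobs to a dump machine. Pay chain machine $a$ the amount $P_a=2(n-a+1)\le M$, and pay all other machines zero.

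Call payment minus cost *utility*. Chain machine $b$ has utility at least $P_b-2\ge0$. We compare this with its alternatives.

- The bundle and payment of a chain machine $a>b$ would give it at most $P_a\le P_b-2$.
- Those of a chain machine $a<b$ would give it at most $P_a-M\le0$.
- An unpaid bundle would give it at most zero.

Ladder and dump machines have utility zero, so they do not envy unpaid bundles. Every paid bundle costs a dump machine at least $M$, because it contains a main job. It costs ladder machine $(e,r)$ at least $M$, because it contains a job for a set that includes $e$. So the outcome is envy-free. ∎

We use the following theorem of Dinur and Steurer [5]: for every fixed $\eta>0$, it is NP-hard to approximate Set Cover within $(1-\eta)\ln N$, where $N$ is the size of the instance. In particular, a polynomial-time $o(\log|U|)$-approximation would imply $\mathrm P=\mathrm{NP}$.

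Suppose that an algorithm as in Theorem 3 exists. Fix an integer $d$ with $\delta=1/d\le\min\{\gamma/6,1/10\}$. Let $(U,\mathcal S)$ be a Set Cover instance with optimum $\kappa^*$. We may assume that $|U|$ exceeds any given constant, since otherwise the instance can be solved exactly in polynomial time.

Set $n=|U|^d$ and choose an integer $T$ with
$$(1-3\delta)\Lambda(n)-2\le T\le(1-3\delta)\Lambda(n).$$
For each $\kappa=1,\dots,|\mathcal S|$, build the instance of Section 4.1 with one dump machine. It has polynomial size, and it has $m=n+|U|h+1\le2n$ machines. Run the algorithm on each of these instances, and record the sets that have a job on chain machine 1. Output the smallest recorded family that covers $U$.

Consider the run with $\kappa=\kappa^*$. By Lemma 9, the returned makespan is at most
$$(1-\gamma)(1+2\delta)\Lambda(m)\le(1-4\delta+o(1))\Lambda(n)\le T.$$
By Lemma 8(a), the recorded family covers $U$. Each set job costs $\delta/\kappa^*$ on chain machine 1, so this family has at most
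$$\frac{T}{\delta}\,\kappa^*=O\Big(\frac{\log|U|}{\log\log|U|}\Big)\kappa^*$$
sets. This is an $o(\log|U|)$-approximation, so $\mathrm P=\mathrm{NP}$. ∎

## 5. All $\ell_p$ norms: proof of Theorem 4

**The algorithm.** Form the blocks of $B$, without scaling. Leave each block with $c_{jj}=0$ at its home, with no payment. This partial outcome is envy-free and individually rational.

For $k\in\mathbb Z$, let *class $k$* consist of the blocks with $2^{k-1}<c_{jj}\le2^k$, and let $n_k$ be its size. Treat each nonempty class separately, measuring costs and payments in units of $2^k$. In *stage* $s=1,2,\dots$, run a $2^s$-pass on the blocks of the class that remain.

By Lemma 7, the class is exhausted once $\varphi(2^s)>\log_3m$. There are at most $m$ nonempty classes, so the running time is polynomial. By Lemma 5, the union $(A,P)$ of all the outcomes is envy-free. The algorithm does not depend on $p$.

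**The upper bound.** If $p>q=\log_2m$, then $\|A\|_p\le\|A\|_q$ and $\|B\|_q\le m^{1/q}\|B\|_\infty\le2\|B\|_p$. So it suffices to bound $\|A\|_q$ in terms of $\|B\|_q$.

Let $s_0\ge1$ be the least integer with $\varphi(2^{s_0})\ge3q$. Then $2^{s_0}=O(q/\ln(1+q))$. To a class-$k$ block $j$ assigned in stage $s$, give the weight
$$\omega_j=2^k\,4^{\max\{s-s_0,\,0\}}.$$

By Lemma 7, each stage from $s_0$ onward leaves at most a $2^{-3q}$ fraction of its input. So for $d\ge1$, at most $n_k2^{-3qd}$ blocks of class $k$ are assigned in stage $s_0+d$. Consequently,

$$\sum_j\omega_j^q\;\le\;\sum_kn_k2^{kq}\Big(1+\sum_{d\ge1}4^{qd}\,2^{-3qd}\Big)\;\le\;2\sum_kn_k2^{kq}\;\le\;2^{q+1}\|B\|_q^q. \tag{7}$$

Let $W_i$ be the largest weight of a block on machine $i$, or zero if it has no weighted block. Fix a stage $s$. Every class $k$ that gives machine $i$ a block in this stage satisfies
$$2^k\le W_i\,4^{-\max\{s-s_0,0\}}.$$
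These values $2^k$ are distinct powers of two, so their sum is at most twice this bound. By Lemma 7, class $k$ adds at most $3\cdot2^s\cdot2^k$ to the load in stage $s$. Therefore
$$c_i(A_i)\le6W_i\sum_{s\ge1}2^s\,4^{-\max\{s-s_0,0\}}\le18\cdot2^{s_0}\,W_i.$$

Since $\sum_iW_i^q\le\sum_j\omega_j^q$, inequality (7) gives $\|A\|_q\le72\cdot2^{s_0}\|B\|_q$.

**The lower bound.** The claim is trivial for bounded $q$. For large $q$, use the instance of Section 4.1 with
$$\delta=1/10,\qquad n=\lfloor2^{q-1}\rfloor\le m/2,\qquad T=0.7\,\Lambda(n),\qquad |U|=1,\qquad\mathcal S=\emptyset,$$
and enough dump machines to make the total $m$.

The schedule that puts main job $a$ on chain machine $a$ has $\ell_p$ norm at most $1.1\,n^{1/p}\le2.2$. By Lemma 8(a), every envy-free outcome has makespan greater than $T=\Omega(q/\ln q)$. Its $\ell_p$ norm is at least its makespan. ∎

## 6. What remains open

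Our bounds are tight up to constant factors. We have not determined the leading constant in $\mathrm{PoF}_0(m)$. Theorem 1 places it between $1$ and $3/\ln3<2.74$.
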